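# CONTINUOUS-TIME MEAN-VARIANCE EFFICIENCY: SHARP GOAL-ACHIEVING BOUNDS

Claude

*Autonomous unpublished manuscript*

Li and Zhou proved that, with deterministic market coefficients, a mean-variance efficient portfolio reaches its discounted target by the terminal date with probability at least 0.8072. They asked what happens when the coefficients are random or bankruptcy is prohibited. For complete markets with random coefficients whose cumulative squared market price of risk lies in $[a,b]$, we find the exact worst-case probability $p(a,b)$. It is at least $0.8104\ldots$ when $a=b$, and at least $c_*\sqrt{a/b}$ in general, where $c_*\approx0.736$. Both constants are optimal, and no positive bound holds for all markets. When bankruptcy is prohibited and $a=b$, the probability is at least $0.8104\ldots$ times the ratio of the initial wealth to the discounted target, again with an optimal constant.

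**1. Introduction.** An investor who follows Markowitz [10] fixes an expected terminal wealth $z$ and minimizes the variance. In continuous time the problem was solved in [15] for deterministic coefficients, in [8, 9] for random coefficients, and in [2] under bankruptcy prohibition. These solutions control two moments. They do not say how often the investor actually reaches the goal.

Li and Zhou [7] studied the first time $\tau$ at which the efficient wealth equals the present value of $z$. For deterministic coefficients they computed $P(\tau\le T)$ and bounded it below by 0.8072. This is the *80% rule*. They noted that their constant need not be tight. They also asked whether the rule survives random coefficients and, if not, what replaces it, and what the probability is under bankruptcy prohibition.

Scott and Watier [13] treated the prohibition of short selling, and Labbé and Watier [6] extended the rule to cone constraints. Both papers assume deterministic coefficients. Ferland and Watier studied multiperiod models [4] and regime-switching volatility [5]. Scott and Watier [14] bounded the no-bankruptcy probability by semi-infinite programming. We have not had access to the full texts of [5, 14], and we claim no priority for the bare observation that 80% can fail outside the setting of [7]. Our aim is to find the optimal bounds that replace it.

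Let $A(T)$ be the integral over $[0,T]$ of the squared market price of risk, measured against the zero-coupon bond if the interest rate is random. We prove the following.

1. Over all complete markets with $a\le A(T)\le b$, the infimum of $P(\tau\le T)$ is an explicit integral $p(a,b)$. In particular, $p(0,b)=0$ and $p(a,\infty)=2N(\sqrt a/2)-1$, where $N$ is the standard normal distribution function.
2. We have $p(b,b)\ge p_*=0.8104\ldots$ and $p(a,b)\ge c_*\sqrt{a/b}$, with optimal constants. The 80% rule remains true if $b\le1.02a$, or if $a\ge6.57$.
3. If bankruptcy is prohibited and $A(T)$ is deterministic, then $P(\tau\le T)\ge p_*\nu$, where $\nu$ is the initial wealth divided by the present value of $z$. The constant is optimal, and the probability tends to $\nu$ as $A(T)\to0$.
4. In incomplete markets with a deterministic interest rate, $P(\tau\le T)\ge\frac12\sqrt{a/b}$.

The constant $p_*$ needs only calculus applied to the formula of [7]. The random-coefficient bound rests on a pathwise comparison with a Brownian motion between two converging lines. The no-bankruptcy bound rests on a product submartingale.

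Section 2 sets up the model. Section 3 proves the first two results, and Sections 4 and 5 prove the other two. Section 6 lists what remains open.

**2. Mean-variance model and solution.** Let $W$ be an $m$-dimensional Brownian motion on $(\Omega,\mathcal F,P)$. Except in Section 5, $\{\mathcal F_t\}$ is its augmented filtration. We write $n=N'$ for the standard normal density and $Z_\ell$ for a centered normal variable of variance $\ell$.

The market has a bank account with rate $r(t)$ and $m$ stocks with appreciation vector $\mu(t)$ and invertible volatility matrix $\sigma(t)$. All coefficients are progressively measurable. Put $\theta=\sigma^{-1}(\mu-r\mathbf 1)$ and suppose that $\int_0^T(|r|+|\theta|^2)\,dt<\infty$ a.s. If $\pi(t)$ is the vector of amounts held in the stocks, the wealth satisfies
$$dx=rx\,dt+\pi'\sigma\,(dW+\theta\,dt),\qquad x(0)=x_0>0 .$$
The state price density is
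$$\xi(t)=\exp\Big(-\int_0^t\big(r+\tfrac12|\theta|^2\big)ds-\int_0^t\theta'dW\Big).$$

ASSUMPTION A. $E\xi(T)^2<\infty$, and $\xi(T)$ is not a.s. constant.

DEFINITION 2.1. A portfolio is *admissible* if $\int_0^T|\sigma'\pi|^2dt<\infty$ a.s., $Ex(T)^2<\infty$ and $\xi x$ is a martingale. It is *efficient* for the target $z$ if it minimizes $\operatorname{Var}x(T)$ among admissible portfolios with $Ex(T)=z$.

The zero-coupon bond maturing at $T$ has price $D(t)=E[\xi(T)|\mathcal F_t]/\xi(t)$. We always take $z>x_0/D(0)$ and define
$$\tau:=\inf\{t\in[0,T]:x(t)=zD(t)\},\qquad\inf\varnothing:=\infty .$$
At time $\tau$ the investor can secure $z$ by buying bonds. For deterministic $r$ this is the hitting time of [7].

The density process of the forward measure, $\rho(t):=\xi(t)D(t)/D(0)$, is a positive martingale. Hence, for some process $\vartheta$,
$$\rho(t)=\exp\Big(-\int_0^t\vartheta'dW-\tfrac12A(t)\Big),\qquad A(t):=\int_0^t|\vartheta|^2ds .$$
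If $r$ is deterministic and $\int_0^T|\theta|^2dt$ is bounded, then $\vartheta=\theta$. By the Dambis–Dubins–Schwarz theorem [12], there is a Brownian motion $B$, possibly on an extended space, such that
$$\rho(t)=e^{-X(A(t))},\qquad X(s):=B(s)+s/2. \tag{2.1}$$

The following form of the solution is known; see [2, 9].

THEOREM 2.1. *The efficient wealth process is*
$$\frac{x(t)}{D(t)}=z+\gamma\,(1-Y(t)),\qquad Y(t):=\frac{E[\rho(T)^2|\mathcal F_t]}{\rho(t)},\qquad\gamma:=\frac{z-x_0/D(0)}{\operatorname{Var}\rho(T)}>0 .$$

PROOF. By martingale representation, the admissible terminal wealths are exactly the $V\in L^2(\mathcal F_T)$ with $E[\rho(T)V]=x_0/D(0)$. The corresponding wealth is $x(t)=D(t)E[\rho(T)V|\mathcal F_t]/\rho(t)$. The constraint $EV=z$ fixes the covariance of $V$ and $\rho(T)$. By the Cauchy–Schwarz inequality, the variance is then least exactly when $V-z$ is a multiple of $1-\rho(T)$. □

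Since $Y$ is continuous and $Y(0)=E\rho(T)^2>1$,
$$\{\tau\le T\}=\{\min_{[0,T]}Y\le1\}. \tag{2.2}$$

**3. Probability of goal-achieving: Sharp bounds.** For $0\le a\le b<\infty$ with $b>0$, define
$$\eta^+:=\inf\{s\ge0:X(s)\ge b-s\},\qquad\eta^-:=\inf\{s\ge a:X(s)\le0\},$$
$$p(a,b):=P(\eta^+<\eta^-).$$
Since $X(b)\ne0$ a.s., the two times are a.s. distinct. Also set
$$p(a,\infty):=P(\eta^-=\infty)=E(1-e^{-X(a)})^+=2N(\sqrt a/2)-1 .$$
As $b\uparrow\infty$, the finite times $\eta^+$ increase to infinity, so $p(a,b)\downarrow p(a,\infty)$.

THEOREM 3.1. *Let $b\le\infty$. If $a\le A(T)\le b$ a.s., then $P(\tau\le T)\ge p(a,b)$.*

PROOF. First let $b<\infty$. The process $\rho^2e^{-A}$ is the stochastic exponential of $-2\int\vartheta'dW$, hence a supermartingale. Thus $E[\rho(T)^2|\mathcal F_t]\le e^{b-A(t)}\rho(t)^2$, that is,
$$Y(t)\le e^{\,b-A(t)-X(A(t))}. \tag{3.1}$$
Consider a path with $\eta^+<\eta^-$. If $A(T)\ge\eta^+$, then (3.1) gives $Y(t)\le1$ at a time when $A(t)=\eta^+$. Otherwise $a\le A(T)<\eta^-$, so $X(A(T))>0$ and $Y(T)=\rho(T)<1$. In both cases $\tau\le T$, by (2.2).

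For $b=\infty$, the second argument applies on $\{\eta^-=\infty\}$. □

THEOREM 3.2. *For every $T>0$, the infimum of $P(\tau\le T)$ over markets with $a\le A(T)\le b$ equals $p(a,b)$. It suffices to use markets with one stock, constant $r$ and $\sigma$, and bounded $\mu$.*

PROOF. By letting $b\to\infty$ afterwards, we may assume that $b<\infty$. Take $B(s)=\sqrt{b/T}\,W(sT/b)$. For $\varepsilon>0$ put
$$\eta^\varepsilon:=\inf\{s\ge a:X(s)\le-\varepsilon\},\qquad\eta:=\eta^+\wedge\eta^\varepsilon\wedge b,\qquad F_\varepsilon:=\{\eta<\eta^+\}.$$
Define the stopping time $S$ to be $\eta$ on $F_\varepsilon$ and $b$ elsewhere. Then $a\le S\le b$ and $S>0$. Choose a constant $r>0$, $\sigma=1$ and $\mu=r+\theta$, where
$$\theta(t)=\sqrt{b/T}\;\mathbf 1\{bt/T\le S\}.$$
Then $A(t)=(bt/T)\wedge S$. Let $t_\eta=\eta T/b$.

Off $F_\varepsilon$ we have $\eta=\eta^+$, and $\theta$ stays constant until $T$. Hence $Y(t_\eta)=e^{b-\eta-X(\eta)}=1$. On $F_\varepsilon$ we have $X(\eta)<0$, and $Y$ is constant after $t_\eta$, with value $e^{-X(\eta)}>1$.

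Therefore the continuous martingale $\rho(Y-1)$, stopped at $t_\eta$, is nonnegative, and its final value is positive exactly on $F_\varepsilon$. A nonnegative martingale stays at zero once it gets there. It follows that $\min Y>1$ a.s. on $F_\varepsilon$, and so $P(\tau\le T)=1-P(F_\varepsilon)$.

As $\varepsilon\downarrow0$, we have $\eta^\varepsilon\downarrow\eta^-$ a.s. on $\{\eta^-<\infty\}$. Hence $\liminf P(F_\varepsilon)\ge P(\eta^-<\eta^+)=1-p(a,b)$. Theorem 3.1 gives the opposite bound. □

REMARK 3.1. Since $p(0,b)=0$, the probability can be arbitrarily small even with bounded coefficients. This does not depend on $\theta$ vanishing. If $\theta$ is replaced by $\theta+\delta$, then $\rho(T)$ converges in $L^2$ as $\delta\downarrow0$. By Doob's inequality, $Y$ converges uniformly in probability. The failure event $\{\min Y>1\}$ is open for uniform convergence, so failure persists.

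Crossing probabilities for two lines go back to Anderson [1]. In our case they reduce to one integral. Define
$$K(\ell):=\ell e^{\ell/8}+E\,\frac{Z_\ell/2}{\sinh(Z_\ell/2)},\qquad\ell>0 .$$

THEOREM 3.3. *For $0\le a\le b<\infty$ with $b>0$,*
$$p(a,b)=\frac{e^{-b/8}}{2\sqrt{2\pi}}\int_0^a\big(1-e^{-2b(b-s)/s}\big)\frac{K(b-s)}{(b-s)\sqrt s}\,ds. \tag{3.2}$$

PROOF. Let $\phi_\ell$ be the density of $Z_\ell$, and put
$$\begin{aligned}H(\ell,x)&:=e^{-x/2-\ell/8}\int_0^\infty[\phi_\ell(x-y)-\phi_\ell(x+y)]\,\frac{\cosh(3y/2)}{\sinh y}\,dy\\&=e^{-x/2-\ell/8-x^2/(2\ell)}\,E\Big[\cosh(3Z_\ell/2)\,\frac{\sinh(xZ_\ell/\ell)}{\sinh Z_\ell}\Big].\end{aligned}$$
The first expression shows that $H_\ell=\frac12H_{xx}+\frac12H_x$. The second shows that $H(\ell,0)=0$ and $H(\ell,\ell)=1$, and that $0\le H\le e^\ell$ for $0\le x\le\ell$. From the identity
$$\frac{\cosh(3y/2)}{\sinh y}=2\sinh(y/2)+\frac1{2\sinh(y/2)}$$
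we obtain $H_x(\ell,0)=e^{-\ell/8}K(\ell)/\ell$.

Let $a<b$, so that $\eta^+\wedge\eta^-<b$ a.s. Consider the bounded process $H(b-s,X(s)^+)$, stopped at $\eta^+\wedge\eta^-$. It starts at 0 and ends at $\mathbf 1\{\eta^+<\eta^-\}$. By the Itô–Tanaka formula it is a martingale plus $\frac12\int H_x(b-s,0)\,d\Lambda(s)$, where $\Lambda$ is the local time of $X$ at 0. No local time accrues between $a$ and $\eta^-$, so
$$p(a,b)=\tfrac12E\int_0^{a\wedge\eta^+}H_x(b-s,0)\,d\Lambda(s)=\tfrac12\int_0^aH_x(b-s,0)\,k(s,0)\,ds .$$
Here $k(s,\cdot)$ is the density of $X(s)$ killed at $\eta^+$. The crossing formula for the Brownian bridge gives
$$k(s,x)=\phi_s(x-s/2)\big(1-e^{-2b(b-s-x)/s}\big),\qquad x<b-s .$$
This proves (3.2) for $a<b$.

Finally, $P(\eta^+<a)\le p(a,b)\le P(\eta^+\le b)=p(b,b)$. Letting $a\uparrow b$ gives the case $a=b$. □

We now minimize $p$. Recall from [3] that, with $q=\sqrt\ell$ and $y\ge0$,
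$$h(\ell,y):=P\Big(\max_{s\le\ell}\big(B(s)+\tfrac32s\big)\ge y\Big)=N\Big(\frac{3q}2-\frac yq\Big)+e^{3y}N\Big(-\frac{3q}2-\frac yq\Big). \tag{3.3}$$
Thus $p(b,b)=h(b,b)=f(\sqrt b)$, where
$$f(x):=N(x/2)+e^{3x^2}N(-5x/2)$$
is the function found in [7]. We shall also use the Mills ratio
$$M(c):=\frac{N(c)}{n(c)}=\int_0^\infty e^{cy-y^2/2}\,dy .$$

LEMMA 3.1. *On $[0,\infty)$ the function $f$ has a unique minimizer $x_*$. Its minimum $p_*$ satisfies $0.8104<p_*<0.8105$.*

PROOF. We have $f'(x)=n(x/2)\big[\frac{12}5uM(-u)-2\big]$, where $u=5x/2$. The function
$$uM(-u)=\int_0^\infty e^{-y-y^2/(2u^2)}dy$$
increases strictly from 0 to 1. So $x_*$ is determined by $uM(-u)=5/6$, and
$$p_*=N(x_*/2)+\frac{n(x_*/2)}{3x_*}.$$
At $u=1.915$ and $u=1.916$, the values of $uM(-u)$ are approximately 0.83328 and 0.83340. Hence $0.766<x_*<0.7664$. On this interval $N(x/2)+n(x/2)/(3x)$ decreases from $0.81046\ldots$ to $0.81044\ldots$. □

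The function $(y/2)/\sinh(y/2)$ is the characteristic function of a logistic variable $U$ with $EU^2=1/12$ and $EU^4=7/240$. Hence $K(\ell)=\ell e^{\ell/8}+Ee^{-\ell U^2/2}$. In particular,
$$K\text{ is convex},\qquad K(0)=1,\qquad K(\ell)\ge1+\tfrac{23}{24}\ell+\tfrac18\ell^2 . \tag{3.4}$$
Define
$$C:=\min_{\ell>0}\frac{e^{-\ell/8}K(\ell)}{\sqrt\ell},\qquad c_*:=\frac C{\sqrt{2\pi}} .$$
Jensen's inequality gives $e^{-\ell/8}K(\ell)\ge1+5\ell/6$, so $C\ge2\sqrt{5/6}$. Taking $\ell=1$ gives
$$C\le1+e^{-1/8}\big(1-\tfrac1{24}+\tfrac7{1920}\big)<1.85 .$$
Thus $0.728<c_*<0.739$. Numerically, $c_*\approx0.736$.

LEMMA 3.2. *We have $p(a,b)\ge c_*\sqrt{a/b}$, and $c_*$ cannot be increased.*

PROOF. Fix $b$. For $0<t<1$ write $\ell=b(1-t)$ and $w=2\ell/t$, so that
$$\frac1\ell=\frac2w+\frac1b,\qquad\frac2t=2+\frac wb .$$
Formula (3.2) becomes
$$p(a,b)=\frac1{2\sqrt{2\pi}}\int_0^{a/b}\frac{\Theta(t)}{\sqrt t}\,dt,\qquad\Theta(t):=\sqrt b\,e^{-b/8}(1-e^{-w})\frac{K(\ell)}\ell . \tag{3.5}$$
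Choose $b$ so that $\Theta(0+)=e^{-b/8}K(b)/\sqrt b$ equals $C$, and let $a\downarrow0$. This shows that $c_*$ cannot be increased.

For the inequality we use two estimates. First, $\coth y\le1/y+y/3$ gives
$$1-e^{-w}\ge\frac2{1+2/w+w/6}. \tag{3.6}$$
Second, the definition of $C$ gives $\Theta^2\ge C^2(1-2e^{-w})/[(1-t)e^{bt/4}]$. For $b\le4$ we have $(1-t)e^{bt/4}\le1-t(1-b/4)$. Therefore
$$b\le4\ \text{ and }\ t(1-b/4)\ge2e^{-w}\quad\Longrightarrow\quad\Theta(t)\ge C. \tag{3.7}$$

*Case 1: $b\ge6$.* By the concavity of $N$ on $[0,\infty)$,
$$p(a,b)\ge2N(\sqrt a/2)-1\ge\sqrt{a/b}\,\big(2N(\sqrt6/2)-1\big)\ge0.77\sqrt{a/b}.$$

*Case 2: $5/2\le b\le6$.* Here $\sqrt b\,e^{-b/8}\ge1.1567$. Since $w\ge2\ell$, it suffices to show that $(1-e^{-2\ell})K(\ell)/\ell\ge1.6$, for then $\Theta>1.85>C$. If $\ell\le1.8$, then (3.4) and (3.6) bound this quantity below by
$$2\,\frac{1/\ell+23/24+\ell/8}{1/\ell+1+\ell/3}\ge1.6 .$$
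If $\ell\ge1.8$, it is at least $(1-e^{-3.6})(23/24+1/\sqrt2)>1.6$.

*Case 3: $8/7\le b\le5/2$.* Suppose that $w\le6/b-1/4$. Then
$$\frac{K(\ell)}\ell\ge\frac2w+\frac1b+\frac{23}{24}\ge1+\frac2w+\frac w6 ,$$
so (3.6) gives $\Theta\ge2\sqrt b\,e^{-b/8}>1.85$.

Otherwise $w>2.15$. The hypothesis of (3.7) reads $(1-b/4)e^w-w/b\ge2$. Its left side is concave in $b$. At $b=8/7$ and at $b=5/2$, it is increasing in $w\ge2.15$ and exceeds 2 at $w=2.15$. So again $\Theta\ge C$.

*Case 4: $b\le8/7$.* We claim that $\Theta'(t)>0$ implies $\Theta(t)\ge C$. By (3.4), $K-\ell K'\le1$, so
$$\frac{\Theta'}\Theta\le\frac b{\ell K(\ell)}-\frac{2b}{t^2(e^w-1)} .$$
If $\Theta'(t)>0$, then $(e^w-1)/w>K(\ell)/t\ge1/t+23w/48$. Hence
$$j(w):=\frac{e^w-1}w-\frac{23w}{48}>\frac1t\ge1+\frac{7w}{16}.$$
This gives $(e^w-1-w)/w^2>11/12$, which forces $w>1.55$.

Comparing power series gives $j'-j\le-\frac{47}{48}+\frac5{16}w$, so $e^{-w}j(w)$ decreases on $(0,3]$. Its value at 1.55 is less than 0.351, and for $w\ge3$ it is less than $1/3$. Thus $e^{-w}/t<e^{-w}j(w)<5/14$. Since $1-b/4\ge5/7$, the claim follows from (3.7).

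Consequently, once $\Theta$ falls below $C$, it stays below $C$. By (3.5), the function $a\mapsto p(a,b)-c_*\sqrt{a/b}$ is first nondecreasing and then nonincreasing. It vanishes at $a=0$ and is at least $p_*-c_*>0$ at $a=b$. It is therefore nonnegative. □

THEOREM 3.4. *Suppose that $0<a\le A(T)\le b<\infty$ a.s. Then*
$$P(\tau\le T)\ge\max\Big\{p_*-0.484\Big(\frac ba-1\Big),\ \ c_*\sqrt{\frac ab},\ \ 2N\Big(\frac{\sqrt a}2\Big)-1\Big\}.$$
*The constants $p_*$ and $c_*$ are optimal. In particular, $P(\tau\le T)>0.8$ whenever $b\le1.02a$ or $a\ge6.57$.*

PROOF. In view of Theorems 3.1 and 3.2 and the two lemmas, only the first bound needs proof. Use the notation of (3.5), with $s=bt$. We have $e^{-\ell/8}K(\ell)\le1+\ell$ and $1-e^{-w}\le2\ell/(t+\ell)$. So the integrand of (3.2), including its prefactor, is at most
$$\frac{e^{-s/8}}{\sqrt{2\pi s}}\cdot\frac{1+\ell}{t+\ell}\le\frac{\sqrt s\,e^{-s/8}}{\sqrt{2\pi}}\cdot\frac b{s^2}\le0.484\,\frac b{s^2}.$$
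Integrating over $[a,b]$ gives $p(b,b)-p(a,b)\le0.484(b/a-1)$. □

REMARK 3.2. The setting of [7] is a special case of $a=b$. Another special case is a deterministic $\theta$ with a Vasicek or Hull–White interest rate. There $\log\xi(T)$ is a constant plus a Wiener integral, so $\vartheta$ is deterministic.

**4. Bankruptcy prohibition.** In this section $A(T)=b$ is a positive constant, and admissible wealth processes must be nonnegative. Put
$$\nu:=\frac{x_0}{zD(0)}\in(0,1).$$
As in [2], the efficient terminal wealth is
$$x(T)=\lambda\big(1-e^k\rho(T)\big)^+,$$
where $\lambda>0$ and $k\in\mathbb R$ are chosen to meet the mean and budget constraints. Such a choice exists because $E[\rho(T)x(T)]/Ex(T)$ is continuous in $k$, with limits 1 at $-\infty$ and 0 at $+\infty$. For optimality, any other feasible terminal wealth $V\ge0$ satisfies
$$E[x(T)(V-x(T))]\ge\lambda E[(1-e^k\rho(T))(V-x(T))]=0 .$$

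We need an inequality for the Mills ratio. As a Laplace transform, $M$ is increasing and log-convex. Also $M'=1+cM$, so $(\log M)''=1-M'/M^2$. Hence $(1/M)'\ge-1$.

LEMMA 4.1. *For $c\in\mathbb R$, $q>0$ and $v\ge0$,*
$$\frac{M(c+q)}{M(c)}-1\le M(c+v)\Big[2q+q^2M\Big(\frac{3q}2-v\Big)\Big].$$

PROOF. Put $R=M(c+q)/M(c)$ and $d=c/2+3q/4$. By monotonicity and log-convexity, it suffices to prove that
$$R-1\le2qM(c)+q^2M(d)^2 . \tag{4.1}$$

*Suppose $q\le1$.* Jensen's inequality gives
$$M(c)^2=\int_0^\infty e^{cy}\int_0^ye^{-x^2/2-(y-x)^2/2}\,dx\,dy\ge\int_0^\infty e^{cy}\,y\,e^{-y^2/3}\,dy .$$
Moreover, $e^{qy}-1\le q(e^y-1)\le qy\,e^{y/2+y^2/24}$. Therefore
$$M(c+q)-M(c)\le q\int_0^\infty e^{cy}\,y\,e^{-y^2/3}\,e^{y/2-y^2/8}\,dy\le\sqrt e\,qM(c)^2,$$
which implies (4.1).

*Suppose $c\le-q/2$.* Then $d\ge c+q$. From $(1/M)'\ge-1$ we get $R-1\le qM(c+q)$. If $R\le2$, this is at most $2qM(c)$. If $R\ge2$, then $R-1\le(R-1)^2\le q^2M(d)^2$.

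*Suppose $q\ge1$ and $c\ge-q/2$.* Then $d\ge1/2$, and
$$\frac{M(d)^2}R=2\pi\,\frac{N(d)^2}{N(c+q)}\,N(c)\,e^{(c-q/2)^2/4}.$$
For $c\ge0$ we have $N(c)e^{(c-q/2)^2/4}\ge1/2$. For $c<0$, the tangent to $\log M$ at 0 gives
$$N(c)e^{(c-q/2)^2/4}\ge N(c)e^{c^2}=\frac{M(c)e^{c^2/2}}{\sqrt{2\pi}}\ge\tfrac12e^{c\sqrt{2/\pi}+c^2/2}\ge\tfrac12e^{-1/\pi}.$$
Hence $M(d)^2/R\ge\pi N(1/2)^2e^{-1/\pi}>1$, and (4.1) follows. □

THEOREM 4.1. *Under bankruptcy prohibition,*
$$\nu f(\sqrt b)\le P(\tau\le T)\le\min\big\{f(\sqrt b),\ \nu+2N(\sqrt b/2)-1\big\}. \tag{4.2}$$
*In particular, $P(\tau\le T)\ge p_*\nu$, and $p_*$ is the best constant. For fixed $\nu$, the probability tends to $\nu$ as $b\downarrow0$.*

PROOF. Since $A(T)=b$ is constant, the increment $X(b)-X(A(t))$ is conditionally normal given $\mathcal F_t$. This gives $x(t)/D(t)=\lambda u(b-A(t),X(A(t)))$, where
$$u(\ell,x):=E\big(1-e^{k-x+\ell/2-Z_\ell}\big)^+ .$$
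The two constraints read $x_0/D(0)=\lambda u(b,0)$ and $z=\lambda u(b,b)$. Thus $\nu=u(b,0)/u(b,b)$.

With $q=\sqrt\ell$ and $c=(x-k)/q-3q/2$, Gaussian integration gives $u=N(c+q)-e^{k-x+\ell}N(c)$. It follows that $u_x>0$ and
$$u_\ell=\tfrac12(u_{xx}-u_x),\qquad\frac u{u_x}=\frac{M(c+q)}{M(c)}-1,\qquad\frac{u_\ell}{u_x}=\frac1{2qM(c)}-1 . \tag{4.3}$$

Define $\beta(\ell)$ by $u(\ell,\beta(\ell))=u(b,b)$. This function is continuous on $[0,b]$ and smooth on $(0,b]$, with $\beta(b)=b$. By (4.3),
$$\beta'(\ell)=1-\kappa(\ell),\qquad\kappa(\ell):=\frac1{2qM\big((\beta(\ell)-k)/q-3q/2\big)}>0 .$$
The goal is reached exactly when $y(s):=\beta(b-s)-X(s)$ hits zero during $[0,b]$. Since $\beta'<1$, we have $\beta(\ell)\ge\ell$. Hence $P(\tau\le T)\le P(\eta^+\le b)=f(\sqrt b)$.

Under $dQ=\rho(T)\,dP$, the process $x/D$ is a nonnegative martingale. So $Q(\tau\le T)\le\nu$. Also $P(F)-Q(F)\le E(1-\rho(T))^+=2N(\sqrt b/2)-1$ for every $F\in\mathcal F_T$. This proves the upper bounds.

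For the lower bound, let $\ell=b-s$ and consider
$$\Phi(s):=u(\ell,X(s))\,h(\ell,y(s)),$$
stopped when $y$ hits zero, with $h$ as in (3.3). We have $h_\ell=\frac12h_{yy}-\frac32h_y$ and $dy=-dB-(\frac32-\kappa)\,ds$. Itô's formula gives
$$du=u_x\,(dB+ds),\qquad dh=h_y\,(\kappa\,ds-dB).$$
Since $h_y\le0$, the drift of $\Phi$ is
$$u_x\,(h+|h_y|)-\kappa u\,|h_y| . \tag{4.4}$$

Put $v=y/q\ge0$. From (3.3), $h\ge N(3q/2-v)$ and $|h_y|\le(2/q)\,n(3q/2-v)$. Evaluating $c$ at $(\ell,X(s))$, we have $\kappa=1/(2qM(c+v))$. So (4.4) is at least
$$u_x|h_y|\left[1+\frac q2M\Big(\frac{3q}2-v\Big)-\frac{M(c+q)/M(c)-1}{2qM(c+v)}\right],$$
which is nonnegative by Lemma 4.1.

Thus $\Phi$ is a bounded submartingale on $[0,b)$, with $\Phi(0)=u(b,0)f(\sqrt b)$. Its limit as $s\uparrow b$ is at most $u(b,b)$ when $\tau\le T$. Otherwise $y(b)>0$, and the limit is zero. Therefore
$$u(b,0)f(\sqrt b)\le u(b,b)\,P(\tau\le T),$$
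which completes (4.2).

Taking $b=x_*^2$ and letting $\nu\uparrow1$ shows that $p_*$ is optimal. The last assertion follows from (4.2), because $f(0)=1$. □

**5. Incomplete markets.** We now allow bankruptcy again, and let $\{\mathcal F_t\}$ be any filtration satisfying the usual conditions for which $W$ is a Brownian motion. The coefficients $\mu$ and $\sigma$ may depend on untraded randomness, as in [8]. Let $r$ be deterministic, and define $\rho$, $A$ and $X$ as in Section 2 with $\vartheta=\theta$. Assume that $0<a\le A(T)\le b<\infty$.

Here a portfolio is admissible if $E\int_0^T|\sigma'\pi|^2dt<\infty$. Efficient portfolios exist because the space of terminal gains is closed in $L^2$ when $A(T)$ is bounded [11]. Put
$$\psi(s,y):=E\big(1-e^{-y-X(s)}\big)^+ .$$
This function is nondecreasing in $y$ and, by Jensen's inequality, in $s$.

THEOREM 5.1. *In this market,*
$$P(\tau\le T)\ge\frac{\psi(a,0)}{\psi(a,b)}\ge\max\Big\{2N\Big(\frac{\sqrt a}2\Big)-1,\ \ \frac12\sqrt{\frac ab}\Big\}.$$

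PROOF. Call $I=\int\varphi'(dW+\theta\,dt)$ a *gain* if $E\int_0^T|\varphi|^2dt<\infty$. For every gain, $\rho I$ is a martingale. With $V=x/D$, the process $V-V(0)$ is a gain.

The usual first-order condition provides a constant $\gamma$ such that $E[(V(T)-z)I(T)]=\gamma EI(T)$ for all gains $I$. Taking $I=V-V(0)$ shows that $\gamma>0$. Put $Y=1-(V-z)/\gamma$. Then (2.2) holds, $EY(T)=1$, and $E[Y(T)I(T)]=0$ for all gains.

Write $E_\tau$ for conditional expectation given $\mathcal F_\tau$, on the event $\{\tau\le T\}$. Using gains that start at $\tau$, we obtain
$$E_\tau[Y(T)I(T)]=I(\tau)\,\zeta,\qquad\zeta:=E_\tau Y(T). \tag{5.1}$$
Since $Y(\tau)=1$, this yields $E_\tau Y(T)^2=\zeta$. Also $E_\tau[Y(T)\rho(T)/\rho(\tau)]=1$ and, as in (3.1), $E_\tau[\rho(T)^2/\rho(\tau)^2]\le e^b$. The Cauchy–Schwarz inequality now gives $\zeta\ge e^{-b}$.

We test these relations on a digital claim. While $s=A(t)<a$, put
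$$\Pi(t):=N\Big(\frac{X(s)-(a-s)/2}{\sqrt{a-s}}\Big),$$
and afterwards put $\Pi(t):=\mathbf 1\{X(a)>0\}$. By Itô's formula, $\Pi-\Pi(0)$ is a gain. Indeed, in the time scale $s$ its integrand has mean square $O((s(a-s))^{-1/2})$, which is integrable. Hence
$$E[\Pi(T)(1-Y(T))]=P(X(a)>0)-\Pi(0)=\psi(a,0).$$

On $\{\tau=\infty\}$ we have $Y(T)>1$, so this event contributes at most zero. On $\{\tau\le T\}$, let $\tau'$ be the first time $t\ge\tau$ with $A(t)\ge a$. By (5.1),
$$\begin{aligned}E_\tau[\Pi(T)(1-Y(T))]&\le E_\tau\Pi(T)-e^{-b}\Pi(\tau)\\&=E_\tau\big[\Pi(\tau')\big(1-e^{-b}\rho(\tau')/\rho(\tau)\big)\big]\\&\le\psi\big((a-A(\tau))^+,b\big)\le\psi(a,b).\end{aligned}$$
This proves the first inequality.

For the second, note that $\psi(a,b)\le1$ and $\psi(a,0)=2N(\sqrt a/2)-1\ge\sqrt{a/b}\,\psi(b,0)$. It remains to show that $\psi(b,b)\le2\psi(b,0)$. Pairing $y$ with $b-y$ gives
$$\psi(b,b)-\psi(b,0)=\int_0^be^{-y}N\Big(\frac{y-b/2}{\sqrt b}\Big)dy\le\frac{1-e^{-b}}2\le\min\Big\{\frac12,\ \frac{\sqrt b}{2\sqrt2}\Big\}.$$
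On the other hand, $2N(0.675)-1>1/2$, so concavity gives $\psi(b,0)\ge\min\{1/2,\ \sqrt b/2.7\}$. Since $2.7<2\sqrt2$, the proof is complete. □

By Theorem 3.2, the bound $2N(\sqrt a/2)-1$ is optimal if $b$ is unrestricted. By Lemma 3.2, the order $\sqrt{a/b}$ is optimal too.

**6. Discussions.** What the 80% rule needs is that the total investment opportunity $A(T)$ be nearly known in advance, or else large. The individual coefficients may be random. The markets of Theorem 3.2 show how the rule fails otherwise. They withdraw the risk premium from an investor who has lost, and keep it for one who has already won. The expected return is then earned on paths where it is no longer needed.

Bankruptcy prohibition has a different effect. The guarantee becomes proportional to the funding ratio $\nu$, and Theorem 4.1 shows that no 80% rule is possible when $\nu<0.8$.

Several questions are not settled here. In incomplete markets we have not found the exact counterpart of $p(a,b)$. We know only that the best constant in front of $\sqrt{a/b}$ lies between $1/2$ and $c_*$. Under bankruptcy prohibition, the worst-case probability for a fixed $\nu$ lies between $p_*\nu$ and $\min\{\nu,p_*\}$, but we have not determined it. Nor have we treated that constraint when $A(T)$ is random.

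**REFERENCES**

[1] ANDERSON, T. W. (1960). A modification of the sequential probability ratio test to reduce the sample size. *Ann. Math. Statist.* **31** 165–197.

[2] BIELECKI, T. R., JIN, H., PLISKA, S. R. and ZHOU, X. Y. (2005). Continuous-time mean-variance portfolio selection with bankruptcy prohibition. *Math. Finance* **15** 213–244.

[3] BORODIN, A. N. and SALMINEN, P. (2002). *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed. Birkhäuser, Basel.

[4] FERLAND, R. and WATIER, F. (2013). Switch-when-safe multiperiod mean-variance strategies. *Int. J. Statist. Probab.* **2**(2) 59–66.

[5] FERLAND, R. and WATIER, F. (2022). Goal achieving probabilities of mean-variance strategies in a market with regime-switching volatility.

[6] LABBÉ, C. and WATIER, F. (2013). Goal achieving probabilities of cone-constrained mean-variance portfolios. *Les Cahiers du GERAD* G-2013-92.

[7] LI, X. and ZHOU, X. Y. (2006). Continuous-time mean-variance efficiency: The 80% rule. *Ann. Appl. Probab.* **16** 1751–1763.

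[8] LIM, A. E. B. (2004). Quadratic hedging and mean-variance portfolio selection with random parameters in an incomplete market. *Math. Oper. Res.* **29** 132–161.

[9] LIM, A. E. B. and ZHOU, X. Y. (2002). Mean-variance portfolio selection with random parameters in a complete market. *Math. Oper. Res.* **27** 101–120.

[10] MARKOWITZ, H. (1952). Portfolio selection. *J. Finance* **7** 77–91.

[11] MONAT, P. and STRICKER, C. (1995). Föllmer–Schweizer decomposition and mean-variance hedging for general claims. *Ann. Probab.* **23** 605–628.

[12] REVUZ, D. and YOR, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[13] SCOTT, A. and WATIER, F. (2011). Goal achieving probabilities of constrained mean-variance strategies. *Statist. Probab. Lett.* **81**.

[14] SCOTT, A. and WATIER, F. (2012). Bounds for goal achieving probabilities of mean-variance strategies with a no bankruptcy constraint. *Applied Mathematics* **3**.

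[15] ZHOU, X. Y. and LI, D. (2000). Continuous-time mean-variance portfolio selection: A stochastic LQ framework. *Appl. Math. Optim.* **42** 19–33.
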